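\documentclass{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}[1]{{\Z/{#1}\Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\setcounter{section}{-1}

\title[Abelian actions with homogeneous spectrum]{A short construction of Abelian actions\\ with homogeneous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given that every non-compact locally compact second countable Abelian group has weakly mixing probability preserving actions with homogeneous spectrum of any finite multiplicity. This contains a theorem of Danilenko and Solomko and removes its restrictions on the group.
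\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact second countable Abelian group and $(X,\mu)$ a standard probability space. The group $\Aut(X,\mu)$ of invertible $\mu$-preserving transformations is Polish in the weak topology, which is induced by the strong operator topology on $L^2(X,\mu)$. A \emph{$G$-action} is a continuous homomorphism $T\colon G\to\Aut(X,\mu)$. (Every such homomorphism is realized by a Borel action on points \cite{Ma}.) Its Koopman representation
$$
U_T(g)f:=f\circ T_g^{-1}
$$
is taken on the space $L^2_0(X,\mu)$ of functions with zero integral. The action is \emph{weakly mixing} if $U_T$ has no eigenvectors. It has a \emph{homogeneous spectrum of multiplicity $N$} if $U_T$ is an orthogonal sum of $N$ copies of a non-zero representation with a simple spectrum. We are concerned with the following question.
\begin{enumerate}
\item[({\bf Pr})]
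{\it Given $G$ and $N>1$, does some ergodic $G$-action have a homogeneous spectrum of multiplicity $N$?}
\end{enumerate}

For $G=\Z$ this is Rokhlin's problem. It was solved for $N=2$ by Ryzhikov \cite{Ry1} and Ageev \cite{A1}, and for all $N$ by Ageev \cite{A2}. Ageev's argument was simplified in \cite{D1} and \cite{Ry2}, and \cite{D1} also contains a cutting-and-stacking example. Mixing examples are due to Tikhonov \cite{Ti}. A transformation with a simple Lebesgue spectrum is announced in the recent preprint \cite{OA}; its powers would give further examples for $\Z$. We refer to \cite{D3} for a survey.

General groups were treated by Danilenko and Solomko. Write a non-compact $G$ as $\R^p\times G'$, where $G'$ has a compact open subgroup $G_0'$. Their theorem \cite[Theorem~0.1]{DS} provides weakly mixing solutions of (Pr) for all $N>1$, except in the case where $p=0$, $G_0'$ is not a direct summand and $G'/G_0'$ has bounded exponent. We prove it with no exception.

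\begin{Th}\label{MainTh}
Let $G$ be any non-compact locally compact second countable Abelian group and let $N\geqslant 1$. Then $G$ has a weakly mixing action with a homogeneous spectrum of multiplicity $N$.
\end{Th}

The proof in \cite{DS}, following \cite{A2} and \cite{D1}, applies the Baire theorem in the space of actions of an auxiliary non-Abelian group. It needs the density of conjugacy classes in that space, and hence Rokhlin lemmas for amenable groups (\cite{OW}, \cite{FW}), as well as the structure theory of $G$. None of these is used below. In Section~\ref{SumSec} one formula, (\ref{pi}), defines an action of $\bigoplus_\N K$ for a closed subgroup $K$ of the circle $\T$, and we write down the $N$ equivalent summands of its Koopman representation. In Section~\ref{GenSec} we map $G$ densely into the weak closure of this action, which finishes the proof. The only tools are the spectral theorem and basic Pontryagin duality. Section~\ref{FreeSec} is a supplement which shows how to make the action free.

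Several ingredients come from earlier work. The use of a cyclic symmetry goes back to \cite{A2}. Formula (\ref{pi}) was suggested by the action on $K\times\ZZ{N}$ built from independent subgroups of a compact group in \cite[Lemma~1.4]{DS}, and weak mixing is deduced from $N>1$ as in \cite[Theorem~1.7]{DS}. Our inverse limit is a form of cutting and stacking without spacers (cf.\ \cite{D2}). The dichotomy in Lemma~\ref{Char} is familiar from the construction of independent sets \cite[Chapter~5]{Ru}. Lemma~\ref{Dense} adapts Rolewicz's construction of monothetic groups \cite{Ro}; a similar passage to the limit occurs in \cite{AK}. That dense embeddings of locally compact groups preserve spectral multiplicities was used in \cite{DL} and \cite{So}.

\section{Actions of infinite sums of compact groups}\label{SumSec}

Throughout this section $N>1$ and $K$ is a non-trivial closed subgroup of $\T$. We construct an action of $\Sigma:=\bigoplus_\N K$ and show that every $G$-action with the same weak closure solves (Pr). Powers of $K$ and all dual groups are written multiplicatively. Compact groups carry their Haar probability measures.

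Put $K_0:=\{1\}$ and $K_{n+1}:=K_n\times K_n\times K$, and identify $K_n$ with the first factor of $K_{n+1}$. Thus $K_n=K^{2^n-1}$ and $\bigcup_nK_n=\Sigma$. Fix a Borel set $E\subset K$ of measure $\alpha\in(0,1)$. Let $X_n:=K_n\times\ZZ{N}$, and define $\pi_n\colon X_{n+1}\to X_n$ by
\begin{equation}\label{pi}
\pi_n(a,b,t,i):=
\begin{cases}
(a,\,i) & \text{if } t\notin E,\\
(ab,\,i-1) & \text{if } t\in E,
\end{cases}
\end{equation}
where $a,b\in K_n$, $t\in K$ and $i\in\ZZ{N}$. For fixed $b$ and $t$, this is a rotation in the variable $(a,i)$. Hence $\pi_n$ preserves the measure and commutes with the rotations by elements of $K_n\times\ZZ{N}$.

Let $(X,\mu)$ be the inverse limit of these probability spaces. It consists of the sequences $(x_n)_{n\geqslant0}$ with $x_n=\pi_n(x_{n+1})$, so a point is determined by any tail of its coordinates. We regard $L^2(X_0)\subset L^2(X_1)\subset\cdots$ as subspaces of $L^2(X,\mu)$. Their union is dense.

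For $k\in K_n$, let $S_k$ be the transformation of $X$ that rotates every coordinate $x_m$, $m\geqslant n$, by $(k,0)$. We obtain a homomorphism $S\colon\Sigma\to\Aut(X,\mu)$. It is continuous on each $K_n$, because rotations act continuously on each $L^2(X_m)$, $m\geqslant n$. Let $C\in\Aut(X,\mu)$ add $1$ to the $\ZZ{N}$-component of every coordinate. Then $C$ commutes with $S$.

We write characters of $K_{n+1}$ as triples $(\chi,\psi,\xi)\in\widehat K_n\times\widehat K_n\times\widehat K$. Define maps $r_n\colon\widehat K_n\to\ZZ{N}$ by $r_0:=0$ and
$$
r_{n+1}(\chi,\psi,\xi):=
\begin{cases}
r_n(\chi) & \text{if } \psi=1,\\
r_n(\chi)+1 & \text{if } \psi\neq1.
\end{cases}
$$
The functions
$$
e_{\chi,j}(a,i):=\chi(a)\,\one_{\{j+r_n(\chi)\}}(i),\qquad \chi\in\widehat K_n,\ j\in\ZZ{N},
$$
form an orthogonal basis of $L^2(X_n)$, and
\begin{equation}\label{eigen}
e_{\chi,j}\circ S_k^{-1}=\overline{\chi(k)}\,e_{\chi,j}\quad(k\in K_n),
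\qquad
e_{\chi,j}\circ C^{-1}=e_{\chi,j+1}.
\end{equation}
Let $\mc H_{n,j}$ be the closed linear span of $\{e_{\chi,j}\mid 1\neq\chi\in\widehat K_n\}$. Then
\begin{equation}\label{split}
L^2(X_n)=\mc F_n\oplus\bigoplus_{j\in\ZZ{N}}\mc H_{n,j},
\end{equation}
where $\mc F_n$ consists of the functions on $X_n$ that depend only on $i$.

The next two lemmata explain the choice of (\ref{pi}). A non-trivial character distinguishes the two branches of $\pi_n$ through the variable $b$, so the shift of $i$ can be recorded in $r_{n+1}$. The trivial character does not distinguish them, and the shift is averaged out.

\begin{Lem}\label{Incl}
$\mc H_{n,j}\subset\mc H_{n+1,j}$ for all $n$ and $j$.
\end{Lem}

\begin{proof}
Let $1\neq\chi\in\widehat K_n$. By (\ref{pi}), the value of $e_{\chi,j}\circ\pi_n$ at $(a,b,t,i)$ is
$$
\chi(a)\,\one_{K\setminus E}(t)\,\one_{\{j+r_n(\chi)\}}(i)
+\chi(a)\chi(b)\,\one_E(t)\,\one_{\{j+r_n(\chi)+1\}}(i).
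$$
Expand $\one_{K\setminus E}$ and $\one_E$ in the characters $\xi\in\widehat K$. The first term becomes a series in the functions $e_{(\chi,1,\xi),j}$. Since $\chi\neq1$, the second becomes a series in the functions $e_{(\chi,\chi,\xi),j}$. All of these belong to $\mc H_{n+1,j}$.
\end{proof}

Let $\mc H_j$ be the closure of $\bigcup_n\mc H_{n,j}$. By Lemma~\ref{Incl}, (\ref{eigen}) and (\ref{split}), the $\mc H_j$ are mutually orthogonal $U_S$-invariant subspaces of $L^2_0(X,\mu)$, and $C$ permutes them cyclically.

\begin{Lem}\label{Full}
$L^2_0(X,\mu)=\bigoplus_{j\in\ZZ{N}}\mc H_j$, and $S$ is ergodic.
\end{Lem}

\begin{proof}
Let $f\in L^2_0(X,\mu)$ be orthogonal to every $\mc H_j$. By (\ref{split}), the projection $f_n$ of $f$ to $L^2(X_n)$ lies in $\mc F_n$. Take $\omega\in\T$ with $\omega^N=1$ and define $w_n\in\mc F_n$ by $w_n(a,i):=\omega^i$. On $X_{n+1}$ we have $w_n\circ\pi_n=\omega^{-\one_E(t)}w_{n+1}$, while $w_{n+1}$ and $f_{n+1}$ do not depend on $t$. Integration over $t$ gives
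\begin{equation}\label{contr}
\langle w_n,f\rangle=\langle w_n,f_{n+1}\rangle=(1-\alpha+\alpha\overline\omega)\,\langle w_{n+1},f\rangle.
\end{equation}
Hence $|\langle w_n,f\rangle|\leqslant|1-\alpha+\alpha\overline\omega|^m\|f\|$ for all $m$, and so $\langle w_n,f\rangle=0$ if $\omega\neq1$. The same holds for $\omega=1$ because $f$ has zero integral. As $\omega$ varies, the functions $w_n$ span $\mc F_n$. Thus $f_n=0$ for all $n$, and $f=0$.

By (\ref{eigen}), an $S$-invariant function is orthogonal to all $e_{\chi,j}$ with $\chi\neq1$, that is, to every $\mc H_j$. It is therefore constant.
\end{proof}

\begin{Th}\label{Model}
Let $T$ be an action of a locally compact second countable Abelian group $G$ on $(X,\mu)$ such that $T(G)$ and $S(\Sigma)$ have the same closure in $\Aut(X,\mu)$. Then $T$ is weakly mixing and has a homogeneous spectrum of multiplicity $N$.
\end{Th}

\begin{proof}
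Since the closures coincide, $T$ commutes with $C$, and $U_T$ and $U_S$ have the same fixed vectors and the same closed invariant subspaces. In particular, they have the same cyclic subspaces. By Lemma~\ref{Full}, $T$ is ergodic and $U_T$ is the sum of its $N$ restrictions to the $\mc H_j$. These restrictions are unitarily equivalent via $C$.

We check that $U_T\upharpoonright\mc H_0$ has a simple spectrum. For $n\geqslant1$, choose $\varphi_n\in\mc H_{n,0}$ with a non-zero coefficient at every $e_{\chi,0}$, $1\neq\chi\in\widehat K_n$. Let $\mc Z_n$ be its cyclic subspace. By (\ref{eigen}), $\int_{K_n}\chi(k)U_S(k)\varphi_n\,dk$ is a non-zero multiple of $e_{\chi,0}$. Hence $\mc H_{n,0}\subset\mc Z_n\subset\mc H_0$, and $\varphi_n\in\mc Z_{n+1}$ by Lemma~\ref{Incl}. Thus the $\mc Z_n$ increase and their union is dense in $\mc H_0$. In the spectral decomposition of $U_T\upharpoonright\mc H_0$ over $\widehat G$, the fibers of a cyclic subspace have dimension at most $1$. So almost every fiber of $\mc H_0$ is the closure of an increasing union of spaces of dimension at most $1$, and has dimension at most $1$ itself.

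It follows that $T$ has a homogeneous spectrum of multiplicity $N$. Any eigenvalue of $U_T$ would then have multiplicity $N>1$. But the eigenvalues of an ergodic action are simple, since the ratio of two eigenfunctions with the same eigenvalue is invariant. Hence $T$ is weakly mixing.
\end{proof}

\section{General case}\label{GenSec}

Let $G$ be as in Theorem~\ref{MainTh}. In this section we find $K$ and $T$ to which Theorem~\ref{Model} applies. By a \emph{compactification} of $G$ we mean a continuous homomorphism, not necessarily one-to-one, from $G$ onto a dense subgroup of a compact second countable Abelian group.

\begin{Lem}\label{Char}
There is a non-trivial closed subgroup $K\subset\T$ with the following property. For each compactification $R\colon G\to B$, every neighborhood of $1$ in $\widehat G$ contains a $K$-valued character $\gamma$ such that $(R,\gamma)\colon G\to B\times K$ is a compactification.
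\end{Lem}

\begin{proof}
The group $\widehat G$ is locally compact and second countable. Since $G$ is non-compact, $\widehat G$ is non-discrete and hence uncountable. If $\{\gamma\in\widehat G\mid\gamma^q=1\}$ is uncountable for some prime $q$, let $K$ be the group of $q$-th roots of unity. Otherwise let $K:=\T$. In both cases the group $H\subset\widehat G$ of $K$-valued characters is uncountable. So is every neighborhood of $1$ in $H$, because countably many of its translates cover~$H$.

The group $L:=\{\theta\circ R\mid\theta\in\widehat B\}$ is countable. We claim that all but countably many $\gamma\in H$ satisfy
\begin{equation}\label{indep}
\xi\circ\gamma\notin L\quad\text{whenever } 1\neq\xi\in\widehat K.
\end{equation}
In the first case $\xi\circ\gamma=\gamma^m$ with $0<m<q$, so (\ref{indep}) holds for every $\gamma\in H\setminus L$. In the second case $\xi\circ\gamma=\gamma^m$ with $m\neq0$. Here the map $\gamma\mapsto\gamma^m$ is countable-to-one for prime $m$, and hence, by composition, for all $m\neq0$. The claim follows.

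Choose $\gamma\in H$ in the given neighborhood so that (\ref{indep}) holds. If a character $(\theta,\xi)$ of $B\times K$ is trivial on the range of $(R,\gamma)$, then $\xi=1$ by (\ref{indep}), and then $\theta=1$ because $R(G)$ is dense. Thus the range of $(R,\gamma)$ is dense.
\end{proof}

Fix such a $K$ and an integer $N>1$, and let $S$ be the corresponding action from Section~\ref{SumSec}. We identify $K^n$ with the sum of the first $n$ summands of $\Sigma$. Since $K^n\subset K_n$, the restriction of $S$ to $K^n$ is continuous.

\begin{Lem}\label{Dense}
There is a $G$-action $T$ on $(X,\mu)$ such that $T(G)$ and $S(\Sigma)$ have the same closure in $\Aut(X,\mu)$.
\end{Lem}

\begin{proof}
Fix a complete compatible metric $d$ on $\Aut(X,\mu)$ and compact sets $D_0\subset D_1\subset\cdots$ whose interiors cover $G$. We construct compactifications $R_n\colon G\to K^n$ and increasing compact sets $Q_n\supset D_n$ in $G$ such that the actions $T^{(n)}:=S\circ R_n$ satisfy the following:
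\begin{enumerate}
\item[(a)] every point of $S(K^n)$ is within $2^{-n}$ of $T^{(n)}(Q_n)$;
\item[(b)] $d(T^{(n+1)}_g,T^{(n)}_g)\leqslant2^{-n}$ for all $g\in Q_n$.
\end{enumerate}
Start with the trivial $R_0$ and $Q_{-1}:=\emptyset$. Suppose that $R_n$ and $Q_{n-1}$ are given. Since $T^{(n)}(G)$ is dense in the compact set $S(K^n)$, we obtain $Q_n$ satisfying (a) by adding finitely many points to $D_n\cup Q_{n-1}$. Now put $R_{n+1}:=(R_n,\gamma)$ with $\gamma$ from Lemma~\ref{Char}. Since $S$ is uniformly continuous on $K^{n+1}$, (b) holds if $\gamma$ is chosen close enough to $1$ uniformly on $Q_n$.

By (b), $T^{(n)}$ converges uniformly on compact sets. The limit $T$ is a continuous homomorphism from $G$ to the closure of $S(\Sigma)$, and $d(T_g,T^{(n)}_g)\leqslant2^{1-n}$ for $g\in Q_n$. By (a), every point of $S(K^n)$ is within $3\cdot2^{-n}$ of $T(G)$. As the sets $S(K^n)$ increase to $S(\Sigma)$, the closure of $T(G)$ contains $S(\Sigma)$.
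\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTh}]
For $N>1$, combine Lemma~\ref{Dense} with Theorem~\ref{Model}. For multiplicity $1$, take the action obtained for $N=2$ and pass to its factor on the $\sigma$-algebra of $C$-invariant sets. This factor is weakly mixing, and the map $f\mapsto(f+f\circ C)/\sqrt2$ identifies $U_T\upharpoonright\mc H_0$ with its Koopman representation.
\end{proof}

\section{Free actions with homogeneous spectrum}\label{FreeSec}

Freeness is not part of the statement of \cite[Theorem~0.1]{DS}, but multiplicity problems are sometimes posed for free actions \cite{DL}. It can be achieved by adding one coordinate to the construction.

\begin{Th}
For each $N>1$, the action in Theorem~\ref{MainTh} can be chosen free.
\end{Th}

\begin{proof}
A dense sequence in $\widehat G$ defines a one-to-one homomorphism $G\to\T^\N$. Taking the closure of its range, we get a one-to-one compactification $R_0\colon G\to B$. Choose a sequence $(\beta_n)$ in $B$ that visits every non-empty open set infinitely often. Replace $X_n$ by $B\times X_n$. Let $\pi_n$ multiply the new coordinate $y\in B$ by $\beta_n$ if $t\in E$, and leave it unchanged otherwise. Rotations now define a one-to-one homomorphism $S\colon B\times\Sigma\to\Aut(X,\mu)$.

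Let $\mc F_n$ consist of the functions of $(y,i)$, and let $\mc H_{n,j}$ be spanned by the functions $\theta\otimes e_{\chi,j}$ with $\theta\in\widehat B$ and $1\neq\chi\in\widehat K_n$. For fixed $j$, these are eigenfunctions of $B\times K_n$ with distinct non-trivial eigenvalues. In the proof of Lemma~\ref{Incl}, both terms are multiplied by $\theta(y)$, and the second one also by the constant $\theta(\beta_n)$. In the proof of Lemma~\ref{Full}, take $w_n:=\theta(y)\omega^i$. The factor in (\ref{contr}) becomes $1-\alpha+\alpha\theta(\beta_n)\overline\omega$. Its modulus is at most $1$ and, unless $(\theta,\omega)=(1,1)$, is bounded away from $1$ along a subsequence. So both lemmata remain true, and Theorem~\ref{Model} holds for $B\times\Sigma$ with the same proof.

Now run the proof of Lemma~\ref{Dense} with $B\times K^n$ in place of $K^n$, starting from the above $R_0$. Every $T^{(n)}$ is then one-to-one. Fix increasing compact sets $P_n\subset D_n$ with union $G\setminus\{0\}$. Once $T^{(n)}$ is defined, choose $0<\varepsilon_n\leqslant\varepsilon_{n-1}$, where $\varepsilon_{-1}:=1$, so that $d(T^{(n)}_g,\mathrm{Id})>2\varepsilon_n$ for all $g\in P_n$. Then require (b) with the bound $2^{-n}\varepsilon_n$. In the limit, $d(T_g,T^{(n)}_g)\leqslant2\varepsilon_n$ on $P_n$, and hence $T_g\neq\mathrm{Id}$ for every $g\neq0$.

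Finally, since $G$ is Abelian, the stabilizer of a point is constant along orbits. By ergodicity it equals a fixed closed subgroup almost everywhere. This subgroup acts trivially, so it is $\{0\}$.
\end{proof}

\end{document}
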